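\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{Existence and Runge approximation for the degenerate parabolic $p$-Laplace equation with arbitrary measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be any open subset of $\R^N$, $N\geq2$, and let $p>2$. We prove that the problem
\[
\left\{\begin{array}{ll}
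u_t-\Delta_pu=\mu & \text{in }\Omega\times(0,\infty),\\
u(0)=u_0 & \text{in }\Omega,
\end{array}\right.
\]
has infinitely many global solutions for all Radon measures $\mu$ and $u_0$, however fast they grow near $\partial\Omega$ or at infinity. Thus the growth condition of DiBenedetto and Herrero, which is necessary for nonnegative solutions, disappears once solutions may change sign. We also prove a \textit{Runge theorem} for this equation, under a necessary and sufficient topological condition.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a nonempty open subset of $\R^N$, bounded or not, and $Q=\Omega\times(0,\infty)$. This paper is about the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
u_t-\Delta_pu=\mu & \text{in }Q,\\
u(0)=u_0 & \text{in }\Omega,
\end{array}\right.
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. The data are signed Radon measures, subject only to
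\begin{equation}\label{loc}
|\mu|(K\times(0,T))+|u_0|(K)<\infty\qquad\text{for all compact }K\subset\Omega\text{ and all }T>0.
\end{equation}
No boundary value is prescribed. The question is which measures are data of a solution.\medskip

For \textit{bounded} measures in a bounded domain one can solve the Dirichlet problem. Solutions were obtained by approximation in \cite{BoGa,BDGO}. They satisfy $u\in L^{p_c,\infty}$ and $|\nabla u|\in L^{m_c,\infty}$, where
\[
p_c=p-1+\frac pN,\qquad m_c=p-\frac N{N+1}.
\]
Renormalized solutions were constructed in \cite{DrPoPr,Pe}. Their stability was proved by Bidaut-V\'eron and Nguyen \cite{BN}, following the elliptic theory of \cite{DMOP}. In the elliptic case uniqueness has recently been obtained in \cite{DKM,Ha}. The basic estimates of this theory depend on the total mass of the data.\medskip

For \textit{unbounded} measures the situation depends on $p$. When $p=2$, solutions with no restriction at infinity are not unique \cite{Ty}, and data of arbitrary growth are handled by the method of Runge and Mittag-Leffler, see Malgrange \cite{Ma}. Runge theorems for linear parabolic equations are proved in \cite{Jo,Di,EGP}. These arguments rest on superposition and duality. When $p<2$ there are local $L^1$ estimates, and every nonnegative $u_0\in L^1_{loc}(\R^N)$ is admissible \cite{DH2}.

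When $p>2$ no such local estimate holds. For $\Omega=\R^N$ and $\mu=0$, DiBenedetto and Herrero \cite{DH1} proved existence for a short time under the condition
\begin{equation}\label{DH}
\sup_{R\geq1}R^{-N-\frac p{p-2}}\,|u_0|(B_R)<\infty,
\end{equation}
and showed that (\ref{DH}) is necessary for the existence of a nonnegative solution; see also \cite{KuPa}. For nonnegative data violating (\ref{DH}), the mass coming from infinity makes the usual approximations blow up at once. Our main result is that this obstruction concerns only solutions of one sign. Solutions are understood as distributional solutions obtained by approximation, see Definition \ref{defsol}.

\begin{theorem}\label{main}
Let $N\geq2$, $p>2$, and let $\Omega\subset\R^N$ be any nonempty open set. For all $\mu$, $u_0$ satisfying (\ref{loc}), problem (\ref{pb}) has infinitely many solutions, defined for all $t>0$.
\end{theorem}

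\begin{corollary}\label{cor}
Let $N\geq2$, $p>2$, and let $u_0$ be any Radon measure on $\R^N$. There exist infinitely many continuous weak solutions of
\begin{equation}\label{hom}
u_t-\Delta_pu=0
\end{equation}
in $\R^N\times(0,\infty)$ such that $u(t)\to u_0$ vaguely as $t\to0$.
\end{corollary}

For $u_0=0$ this gives solutions of Tychonoff type. If $u_0\geq0$ violates (\ref{DH}), none of these solutions is bounded below. Sign-changing solutions with positive data that admit no nonnegative solution were found for the semilinear heat equation in \cite{CDNW}, by a different mechanism.

The same construction gives a Runge theorem.

\begin{theorem}\label{runge}
Let $N\geq2$, $p>2$, $0<T\leq\infty$, and let $\omega\subset\Omega$ be open subsets of $\R^N$. The following are equivalent.

(i) $\Omega\setminus\omega$ has no compact connected component.

(ii) Every continuous weak solution of (\ref{hom}) in $\omega\times(0,T)$ is a locally uniform limit of continuous weak solutions of (\ref{hom}) in $\Omega\times(0,\infty)$.
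\end{theorem}

Both theorems follow from an \textit{extension theorem} (Theorem \ref{ext}). It says that a solution in a domain $D$ can be approximated by a solution in a larger domain $D'$, whatever measure lies in $D'\setminus D$. To prove it, we use the boundary values to create an oscillating solution, called a \textit{carrier}, which is exponentially large in $D'\setminus D$ and exponentially small in $D$. Since $p>2$, the equation linearized at the carrier has a strong drift. The drift transports boundary values from $\partial D'$ to $\partial D$, and sends the mass of the measure out through $\partial D'$. The carrier must start from zero initial data without disturbing $D$. This is ensured by a reflection symmetry, and is the reason why our carriers live on solid tori.

The local model of the carriers is the $p$-harmonic function of Wolff \cite{Wo}, which has also been used in inverse problems \cite{SaZh}. Linearizing at a large auxiliary solution is in the spirit of Coron's return method \cite{Co}, and enlarging the domain step by step imitates Runge's pole pushing. The closest work is the recent preprint \cite{Ru}, on Runge approximation for the stationary $p$-Laplace equation. None of its results is used here.

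We do not treat $N=1$ or the general operators of \cite{BN}, and we do not claim that our solutions are renormalized. Our non-uniqueness comes from the absence of boundary conditions, and has no bearing on the uniqueness problem for bounded measures recalled in \cite{BN}.\medskip

Section \ref{s2} contains the definition and the basic estimates. The carriers are constructed in Section \ref{s3}. The extension theorem is proved in Section \ref{s4}, and the main results in Section \ref{s5}.

\section{Solutions of problem (\ref{pb})}\label{s2}

\subsection{Notations and definition}

From now on $N\geq2$ and $p>2$. We write $A(\xi)=|\xi|^{p-2}\xi$, $T_h(r)=\max\{\min\{r,h\},-h\}$, and $\|\cdot\|_{q,E}$ for the norm of $L^q(E)$. Note that $p-1<m_c<p_c$, and recall that
\begin{equation}\label{mono}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\geq c\,(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2\geq c\,|\xi-\xi'|^p .
\end{equation}
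Weak solutions, subsolutions and supersolutions of $u_t-\Delta_pu=f$, with $f$ bounded, are always continuous, with $\nabla u\in L^p_{loc}$.

We gather the data in the measure $\lambda=\mu+u_0\otimes\delta_{t=0}$. We fix nonnegative mollifiers $\eta_j$ supported in $B_{1/j}\times(0,1/j)$ and set $f_j=\lambda*\eta_j$. If $D\Subset\Omega$, then $f_j$ is defined on $D\times(0,T)$ for large $j$, and is bounded in $L^1(D\times(0,T))$.

\begin{definition}\label{defsol}
A function $u$ is a \textbf{solution} of (\ref{pb}) if, for all open $D\Subset\Omega$, all $T,h>0$ and all $\sigma\in[1,m_c)$,
\[
u\in L^\infty((0,T);L^1(D))\cap L^\sigma((0,T);W^{1,\sigma}(D)),\qquad T_h(u)\in L^p((0,T);W^{1,p}(D)),
\]
and the following hold.

(i) For all $\varphi\in C_c^\infty(\Omega\times[0,\infty))$,
\begin{equation}\label{dist}
-\int_Qu\varphi_t+\int_QA(\nabla u)\cdot\nabla\varphi=\int_Q\varphi\,d\mu+\int_\Omega\varphi(\cdot,0)\,du_0 .
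\end{equation}

(ii) There exist $j_n\to\infty$ and weak solutions $u_n$ of $(u_n)_t-\Delta_pu_n=f_{j_n}$, $u_n(0)=0$, in cylinders exhausting $Q$, such that $u_n\to u$ in each space $L^\sigma((0,T);W^{1,\sigma}(D))$.
\end{definition}

A bounded open set is called \textit{admissible} if it satisfies a uniform exterior ball condition. We use the following classical facts.\medskip

\noindent(F1) If $D$ is admissible and $f$ is bounded, the Cauchy--Dirichlet problem in $D\times(0,T)$ with continuous boundary values has a unique weak solution continuous up to the boundary (\cite{Li}, \cite[Chapters III and V]{DB}, and uniform approximation of the data).

\noindent(F2) A nonnegative subsolution of (\ref{hom}) in $O\times(t_1,t_2]$ is bounded on compact subsets, in terms of its $L^{p-1}$ norm \cite[Chapter V, Theorem 4.1]{DB}.

\noindent(F3) A bounded solution of (\ref{hom}) and its gradient are locally H\"older continuous, with estimates depending on the solution only through its supremum \cite[Chapters III, VIII and IX]{DB}.\medskip

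A \textit{boundary datum} for $D$ is a function $\phi\in C(\partial D\times[0,T])$ vanishing at $t=0$. We denote by $u[D,\phi,f]$ the solution given by (F1) with lateral values $\phi$ and zero initial value.

\subsection{First properties}

The next lemma contains the comparison principle and the $L^1$ contraction.

\begin{lemma}\label{comp}
Let $D$ be bounded and open. Let $u,\overline u\in C(\overline D\times[t_1,t_2])$ be a subsolution and a supersolution, with right-hand sides $f$ and $\overline f$. Set
\[
w=(u-\overline u)^+,\qquad J=(A(\nabla u)-A(\nabla\overline u))\chi_{\{w>0\}},\qquad g=(f-\overline f)^+ .
\]

(i) Let $\psi=\psi(x)\geq0$ be Lipschitz. If $w=0$ on $(\partial D\cap\operatorname{supp}\psi)\times[t_1,t_2]$ and $J\cdot\nabla\psi$ is integrable, then
\[
\int_Dw(t)\psi\leq\int_Dw(t_1)\psi+\int_{t_1}^t\!\!\int_D(g\psi-J\cdot\nabla\psi).
\]
Assume now that $w=0$ on $\partial D\times[t_1,t_2]$ and $\|w(t_1)\|_1+\|g\|_1\leq m$. Then:

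(ii) $\|w(t)\|_1\leq m$, and $\int_{\{w<h\}}J\cdot\nabla w\leq hm$ for all $h>0$.

(iii) $\meas\{w>h\}\leq Ch^{-p_c}$ and $\meas\{|\nabla w|>h\}\leq Ch^{-m_c}$, with $C=C(N,p,m)$.

(iv) If $g=0$, then $w(x,t)\leq C(N,p)\,|D|^{\frac p{N(p-2)}}(t-t_1)^{-\frac1{p-2}}$.
\end{lemma}

\begin{proof}
After Steklov averaging, test the difference of the two inequalities with $T_h((w-\eta)^+)\psi$, $\eta>0$, which vanishes near $\partial D$. Dividing by $h$ and letting $h\to0$, then $\eta\to0$, gives (i). Taking $\psi=1$ and letting $\eta\to0$ gives the second part of (ii). Statement (iii) follows from (ii), (\ref{mono}) and the Gagliardo--Nirenberg inequality, exactly as in \cite[Proposition 2.8 and Remark 2.9]{BN}.

For (iv), set $y_h(t)=\int_D((w-h)^+)^2$, so that $y_h'\leq-c\int_D|\nabla(w-h)^+|^p$. If $|\{w(t)>h\}|\leq S$, the Poincar\'e and H\"older inequalities give $y_h'\leq-cS^{-\frac pN-\frac{p-2}2}y_h^{p/2}$. If this holds on a time interval of length $\tau$, then at its end
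\[
y_h\leq C\tau^{-\frac2{p-2}}S^{1+\alpha},\qquad\alpha=\frac{2p}{N(p-2)}.
\]
Let $h_n=H(1-2^{-n})$ and $Y_n=y_{h_n}(t_1+\tau(1-2^{-n-1}))$. Since $y_{h_n}$ is nonincreasing, Chebyshev's inequality yields
\[
Y_0\leq C\tau^{-\frac2{p-2}}|D|^{1+\alpha},\qquad Y_{n+1}\leq C^{n+1}\tau^{-\frac2{p-2}}(Y_n/H^2)^{1+\alpha}.
\]
Hence $Y_n\to0$ when $H$ is a large multiple of $|D|^{\alpha/2}\tau^{-1/(p-2)}$.
\end{proof}

Next we localize the compactness argument of \cite{BoGa,BDGO}.

\begin{proposition}\label{cpt}
Let $j_n\to\infty$, and let $u_n$ be weak solutions of $(u_n)_t-\Delta_pu_n=f_{j_n}$, $u_n(0)=0$, in cylinders exhausting $Q$. Assume that $\{u_n\}$ is bounded in $L^q(D\times(0,T))$ for all $D\Subset\Omega$, $T>0$ and $q\in[1,p_c)$. Then a subsequence converges, as in Definition \ref{defsol}, to a solution $u$ of (\ref{pb}). In any open subset of $Q$ where $\mu=0$, $u$ is a continuous weak solution of (\ref{hom}).
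\end{proposition}

\begin{proof}
Let $\xi\in C_c^\infty(\Omega)$, $\xi\geq0$, and let $\alpha>0$ be small. Testing with $\xi^p(1-(1+|u_n|)^{-\alpha})\operatorname{sign}u_n$ and using Young's inequality, we get
\[
\sup_{t\leq T}\int|u_n|\xi^p+\int_0^T\!\!\int\frac{|\nabla u_n|^p\xi^p}{(1+|u_n|)^{1+\alpha}}
\leq C+C\int_0^T\!\!\int(1+|u_n|)^{(1+\alpha)(p-1)}|\nabla\xi|^p\leq C.
\]
This bounds $\nabla T_h(u_n)$ locally in $L^p$. Since $\sigma<m_c$ means $\sigma/(p-\sigma)<p_c$, H\"older's inequality bounds $\nabla u_n$ locally in $L^\sigma$ for all $\sigma<m_c$. All these bounds hold up to $t=0$. By the equation and \cite{Si}, a subsequence converges locally in $L^1$.

Testing the difference of two equations with $\xi T_h(u_n-u_l)$ gives
\[
\int_{\{|u_n-u_l|<h,\ t<T\}}|\nabla u_n-\nabla u_l|^p\xi\leq Ch .
\]
Thus $\{\nabla u_n\}$ is locally Cauchy in measure, and Vitali's theorem gives the required convergence. Identity (\ref{dist}) follows because $m_c>p-1$. The last assertion follows from (F2) and (F3).
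\end{proof}

\section{Carriers}\label{s3}

If $v$ is $p$-harmonic and $\nabla v\neq0$, we denote the normalized linearized operator by
\[
\mathcal L_v\Phi=|\nabla v|^{2-p}\dv\big(A'(\nabla v)\nabla\Phi\big).
\]

\subsection{Wolff's function}

Let $b=\frac p{2(p-1)}$, and let $\vartheta:\R\to\R$ solve
\[
\vartheta'=\kappa:=\frac{p-1}{1+(p-2)\cos^2\vartheta},\qquad\vartheta(0)=0.
\]
Then $1\leq\kappa\leq p-1$, $\vartheta$ is odd, and $\vartheta(r+\pi b)=\vartheta(r)+\pi$. Set
\[
\beta=\frac{p-2}{2(p-1)}\cos^2\vartheta\in[0,\tfrac12],\qquad F=e^\beta\sin\vartheta .
\]
The function $F$ is odd, positive on $(0,\pi b)$, and $F(r+\pi b)=-F(r)$. Differentiating, we find $F'=e^\beta\cos\vartheta$ and $F''=-\varpi F$, where $\varpi=\kappa(1+2\beta)>0$. For $y\in\R^N$ define
\[
V(y)=e^{y_1}F(y_2),\qquad s(y)=y_1+\beta(y_2).
\]
Then $\nabla V=e^s\nu$ with $\nu=\sin\vartheta\,e_1+\cos\vartheta\,e_2$, where $\vartheta=\vartheta(y_2)$. Since $(p-1)\nu\cdot\nabla s=\kappa\sin\vartheta=-\dv\nu$, the function $V$ is $p$-harmonic. It is the solution of \cite{Wo}.

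We have $A'(\nabla V)=e^{(p-2)s}B$ with $B=I+(p-2)\nu\otimes\nu$, and
\[
B\nabla s=\kappa e_1,\qquad B\nabla\vartheta=(p-2)\kappa\sin\vartheta\cos\vartheta\,e_1+(p-1)e_2 .
\]
Both fields are divergence free, and $B\nabla s\cdot\nabla\vartheta=0$. (For $s=\log|\nabla V|$ this is a case of a planar identity of Alessandrini \cite{Al}.) Therefore, for $\Psi\in C^2(\R)$,
\begin{equation}\label{LV}
\mathcal L_V\Psi(s)=\kappa\big(\Psi''(s)+(p-2)\Psi'(s)\big),\qquad\mathcal L_V\vartheta=0,\qquad\mathcal L_Vy_i=0\quad(i\geq3).
\end{equation}
The term $(p-2)\Psi'$ is the drift mentioned in the introduction. We need two rigidity properties of $V$.

\begin{lemma}\label{liou}
Let $0<c_1\leq c_2$, and let $Z$ be a $p$-harmonic function in $\R^N$ lying between $c_1V$ and $c_2V$ at every point. Then $Z$ is a constant multiple of $V$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the class of all such functions, and $S=\{0<y_2<\pi b\}$. By (F3), $\mathcal Z$ is compact in $C^1_{loc}$. It is invariant under $Z\mapsto e^{-h_1}Z(\cdot+h)$ for $h\perp e_2$. On $\partial S$ we have $Z=0$ and $|\nabla Z|\geq c_1|\nabla V|$, so $Z$ is smooth near $\partial S$, with locally uniform bounds.

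Fix $h\perp e_2$ with $h_1>0$. The quotient $h\cdot\nabla Z/Z$ extends continuously to $\mathcal Z\times\overline S$. By invariance and compactness it attains its maximum $\gamma$, for some $Z_*\in\mathcal Z$. The bounds on $Z_*$ along lines of direction $h$ show that $\gamma\geq h_1>0$. Hence $\nabla Z_*\neq0$ at every point of $\overline S$ where the quotient equals $\gamma$. Near such a point, $\gamma Z_*-h\cdot\nabla Z_*$ solves the linearized equation and is nonnegative in $S$. By the strong maximum principle, or Hopf's lemma on $\partial S$, it vanishes nearby. Thus $h\cdot\nabla Z_*=\gamma Z_*$ in $S$, which forces $\gamma=h_1$.

So every $Z\in\mathcal Z$ satisfies $h\cdot\nabla Z\leq h_1Z$ in $S$, for all such $h$. It follows that in $S$ the function $Z$ depends only on $(y_1,y_2)$, and that $Z/V$ is nonincreasing in $y_1$. Let $\gamma_0$ be the maximum of $Z/V$ on $\overline S\cap\{y_1=0\}$. Then $Z\leq\gamma_0V$ in $S$: for $y_1>0$ by monotonicity, and for $y_1<0$ by comparison, since both functions tend to $0$ as $y_1\to-\infty$. Wherever $Z/V=\gamma_0$ in $\overline S$, we have $\nabla Z=\gamma_0\nabla V\neq0$. The strong maximum principle and Hopf's lemma now give $Z=\gamma_0V$ in $S$. The same holds in each nodal slab of $V$, and the constants agree because $Z\in C^1$.
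\end{proof}

\begin{lemma}\label{half}
Let $\gamma,M,R,\eta>0$, and let $E\subset\{y_1<R\}$ be compact. There exists $n$ such that $P_n=(-n,R)\times(-n,n)^{N-1}$ contains $E$ and the following holds. If $W\in C(\overline{P_n}\times[-n,0])$ is a subsolution of (\ref{hom}), with $W\leq\gamma V+M$ everywhere and $W\leq\gamma V$ on $\{y_1=R\}$, then $W(\cdot,0)\leq\gamma V+\eta$ on $E$.
\end{lemma}

\begin{proof}
Let $\Sigma_n$ be the part of the parabolic boundary of $P_n\times(-n,n)$ where $y_1<R$. Let $Z_n$ solve (\ref{hom}) in this cylinder, with boundary values $\gamma V+M(1-\operatorname{dist}(\cdot,\Sigma_n))^+$. Then $W\leq Z_n$, so it suffices to show that a subsequence of $\{Z_n\}$ tends to $\gamma V$ locally uniformly.

By (F3) and barriers at the flat face, a subsequence converges locally uniformly in $\{y_1\leq R\}\times\R$. The limit $Z$ is a solution, with $\gamma V\leq Z\leq\gamma V+M$ and $Z=\gamma V$ on $\{y_1=R\}$. Any solution with these properties lies below every $Z_n$, so $Z$ is the largest one. Consequently $Z$ is invariant under the translations which preserve $V$: it is independent of $t,y_3,\dots,y_N$, and periodic in $y_2$.

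Let $\eps>0$ and $z=(Z-\gamma V-\eps)^+$. Let $\xi(y_1)$ increase linearly from $0$ at $-2l$ to $1$ at $-l$, and be constant elsewhere. Test the difference of the equations for $Z$ and $\gamma V$ with $z\xi^p$, over one period in the $(y_1,y_2)$ plane. By (\ref{mono}),
\[
\int|\nabla z|^p\xi^p\leq\frac Cl\int_{\{-2l<y_1<-l\}}\big(|\nabla V|^{p-1}+|\nabla z|^{p-1}\big)\xi^{p-1}.
\]
By Young's inequality the left-hand side is at most $Cl^{1-p}+Ce^{-(p-1)l}$. Letting $l\to\infty$ gives $z=0$. Hence $Z=\gamma V$.
\end{proof}

\subsection{Carriers on solid tori}

In some orthonormal coordinates, write $x=(\rho\cos\theta,\rho\sin\theta,z)$ with $z\in\R^{N-2}$. Given $r,R>0$, define $d(x)\in[0,\infty]$ and $\Theta(x)$ by
\[
\cosh d=\frac{|x|^2+r^2}{2r\rho},\qquad\Theta=R-d,
\]
with $\Theta=-\infty$ on the axis $\{\rho=0\}$. We call $\TT=\{\Theta\geq0\}$ a \textit{solid torus}, with \textit{center} $0$ and \textit{core} $\{\rho=r,\ z=0\}$. It is the closed $(r\sinh R)$-neighbourhood of the circle $\{\rho=r\cosh R,\ z=0\}$; for $N=2$ it is an annulus. Thus $\TT$ is a union of balls of a fixed radius, and
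\begin{equation}\label{tor}
\{z=0,\ re^{-R}<\rho<re^R\}\subset\operatorname{int}\TT,\qquad\TT\subset\{|x|\leq re^R\}.
\end{equation}

The function $d$ is the distance from $(\rho,z)$ to $(r,0)$ in the hyperbolic half-space $\{\rho>0\}$. Fix $\ell\in(0,R)$. On $\{-\infty<\Theta\leq\ell\}$, the vectors $\rho\nabla\Theta$ and $\rho\nabla\theta$ are orthonormal, and $\rho^2|D^2\Theta|\leq C$. Following the gradient lines of $\Theta$, which are the geodesics issued from $(r,0)$, gives a smooth projection $\Pi$ of this set onto $\partial\TT$.

Fix a ball $B_L$ centered at $0$ and containing $\{\Theta\geq-1\}$, and set $G=B_L\cap\{\Theta<\ell\}$. For $k=bn$, with $n$ a large integer, define
\[
V_k=e^{k\Theta}F(k\theta),\qquad s_k=k\Theta+\beta(k\theta).
\]
The \textbf{carrier} $v_k$ is the $p$-harmonic function in $G$ with boundary values $V_k$.

Near a point $x_k\in G$ off the axis with $k\theta(x_k)\in2\pi b\mathbb Z$, we use the \textit{rescaled variable} $y$ given by
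\begin{equation}\label{resc}
x=x_k+k^{-1}\rho(x_k)\,O_ky,
\end{equation}
where $O_k$ is orthogonal and maps $e_1,e_2$ to the values of $\rho\nabla\Theta,\rho\nabla\theta$ at $x_k$.

\begin{proposition}\label{car}
Let $\ell'\in(0,\ell)$ and $E=\{-1\leq\Theta\leq\ell'\}$. The following hold for large $k$, with $c,C>0$ independent of $k$.

(i) $|v_k|\leq Ce^{k\Theta/2}$ in $G\cap\{\Theta\leq0\}$.

(ii) If $x_k\in E$ in (\ref{resc}), a subsequence of $e^{-k\Theta(x_k)}v_k$ converges in $C^2_{loc}(\R^N)$, in the variable $y$, to $\gamma V$ for some $\gamma\in[c,C]$.

(iii) Let $a\in(0,p-2)$ be fixed. On $E$,
\begin{gather}
cke^{s_k}\leq|\nabla v_k|\leq Cke^{s_k},\qquad|D^2v_k|\leq Ck|\nabla v_k|,\label{c1}\\
\mathcal L_{v_k}s_k\geq ck^2,\qquad\mathcal L_{v_k}e^{-as_k}\leq-ck^2e^{-as_k}.\label{c2}
\end{gather}

(iv) Let $\phi$ be smooth on $\R^N\times[0,T]$, and set
\[
\zeta(x,t)=\phi(\Pi(x),t),\qquad\zeta_k=\zeta+k^{-1}\big(b\vartheta(k\theta)-k\theta\big)\partial_\theta\zeta .
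\]
Then $k|\zeta_k-\zeta|$, $|\nabla\zeta_k|$, $|\partial_t\zeta_k|$ and $k^{-1}|D^2\zeta_k|$ are bounded, and $k^{-1}\mathcal L_{v_k}\zeta_k\to0$, uniformly on $E\times[0,T]$.

(v) Given $\tau,\tau_0>0$, there exist solutions $\tilde v_k\in C(\overline G\times[0,\infty))$ of (\ref{hom}) such that $\tilde v_k=0$ for $t\leq\tau$, $|\tilde v_k|\leq|v_k|$, and $\tilde v_k-v_k\to0$ uniformly on $\overline G\times[\tau+\tau_0,\infty)$.
\end{proposition}

\begin{proof}
(i) By uniqueness, $v_k$ is odd with respect to the hyperplanes $\theta\in\frac\pi n\mathbb Z$. So it suffices to study it in the sector $G_n=G\cap\{0<\theta<\pi/n\}$, on whose sides it vanishes.

For $a\in[\frac12,2]$ let $W=e^{ak\Theta}F(k\theta)$ and $\nu=\nabla W/|\nabla W|$. In $G_n$ we have
\begin{equation}\label{wkb}
|\nabla W|^{2-p}\Delta_pW=\Delta W+(p-2)D^2W\nu\cdot\nu=\frac{k^2}{\rho^2}\,W\,\big(H(a^2)+O(1/k)\big),
\end{equation}
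where, with $F,F',\varpi$ evaluated at $k\theta$,
\[
H(X)=X-\varpi+(p-2)\frac{X^2F^2+(2X-\varpi)F'^2}{XF^2+F'^2}.
\]
Indeed, the terms of order $k^2$ in $D^2W$ give $H$. The remaining part of $D^2W$ is $ke^{ak\Theta}(aFD^2\Theta+F'D^2\theta)$. It contributes $O(kW/\rho^2)$, because $\Delta\theta=0$ and $\rho^2|D^2\theta\,\nu\cdot\nu|\leq2|\nu\cdot\nabla\rho|\leq CF$.

Since $V$ is $p$-harmonic, $H(1)=0$. The derivative of the fraction has numerator $X^2F^4+(2X+\varpi)F^2F'^2+2F'^4\geq0$, so $H'\geq1$. By (\ref{wkb}), there exists $C_0$ such that $W$ is $p$-subharmonic in $G_n$ for $a=1+C_0/k$, and $p$-superharmonic for $a=1-C_0/k$. By comparison,
\begin{equation}\label{ratio}
e^{-C_0(\ell-\Theta)}V_k\leq v_k\leq e^{C_0(\ell-\Theta)}V_k\qquad\text{in }G_n .
\end{equation}
This gives (i).\medskip

(ii) In the variable $y$, we have $k(\Theta-\Theta(x_k))\to y_1$ and $k(\theta-\theta(x_k))\to y_2$ in $C^2_{loc}$. By (\ref{ratio}) and (F3), a subsequence of $e^{-k\Theta(x_k)}v_k$ converges in $C^1_{loc}$ to a function satisfying the assumptions of Lemma \ref{liou}. So the limit is $\gamma V$. As $\nabla V\neq0$, the Schauder estimates give convergence in $C^2_{loc}$.\medskip

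(iii), (iv) Every point of $E$ is within $C/k$ of a point $x_k\in E$ as in (\ref{resc}). So it suffices to check the claims locally in $y$, along the subsequences given by (ii). This proves (\ref{c1}). The coefficients of $(\rho(x_k)/k)^2\mathcal L_{v_k}$, written in the variable $y$, converge locally uniformly to those of $\mathcal L_V$. Moreover $s_k-k\Theta(x_k)\to s$ in $C^2_{loc}$. Hence (\ref{c2}) follows from (\ref{LV}).

The bounds on $\zeta_k$ hold because $b\vartheta(r)-r$ is periodic. Let $t_k\in[0,T]$. Since $\nabla\zeta\cdot\nabla\Theta=0$, a subsequence of $k(\zeta_k(\cdot,t_k)-\zeta(x_k,t_k))$ converges in $C^2_{loc}$ to a linear combination of $\vartheta(y_2),y_3,\dots,y_N$. By (\ref{LV}), this limit is annihilated by $\mathcal L_V$.\medskip

(v) Let $\chi(t)$ be continuous and nondecreasing, equal to $0$ for $t\leq\tau$ and to $1$ for $t\geq\tau+\tau_0/2$. Set $\tilde v_k=u[G,\chi V_k,0]$. It has the same symmetries as $v_k$, so $0\leq\tilde v_k\leq v_k$ in $G_n$. For $t\geq\tau+\tau_0/2$ the two functions agree on $\partial G_n$. Since $|G_n|\to0$, the conclusion follows from Lemma \ref{comp}(iv).
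\end{proof}

\section{The extension theorem}\label{s4}

\begin{theorem}\label{ext}
Let $D'\Subset\Omega$ be admissible. Let $\TT\subset\Omega$ be a solid torus whose core does not meet $\overline{D'}$, with $|\lambda|(\partial\TT\times[0,\infty))=0$. Let $\phi$ be a boundary datum on $[0,T]$ for the admissible set $D=D'\setminus\TT$. Then for all $q\in[1,p_c)$ and $\eps_0>0$ there exists a boundary datum $\phi'$ for $D'$ such that
\[
\limsup_{j\to\infty}\big\|u[D',\phi',f_j]-u[D,\phi,f_j]\big\|_{q,D\times(0,T)}<\eps_0 .
\]
\end{theorem}

\begin{proof}[Scheme of the proof]
By the comparison principle, we may assume that $\phi$ is smooth and bounded on $\R^N\times[0,T]$ and vanishes for $t\leq t_*$, where $0<t_*<T$. We choose $\ell'<\ell$ and $L$ so that $\overline{D'}\subset B_L\cap\{\Theta<\ell'\}$, and use the notations of Proposition \ref{car}. The new datum is
\[
\phi'=\tilde v_k+\zeta\ \text{ where }\Theta\geq0,\qquad\phi'=\tilde v_k+\phi\ \text{ where }\Theta\leq0,
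\]
with $\tau,\tau_0,k$ to be chosen. Let $m$ bound $\|f_j\|_{1,D'\times(0,T)}$ for large $j$. For bounded $f$ with $\|f\|_1\leq m$, set
\[
U=u[D',\phi',f],\qquad u=u[D,\phi,f].
\]
We apply Lemma \ref{comp}(iii) to compare $U$ with $\tilde v_k\pm\|\phi\|_\infty$, and $u$ with $\pm\|\phi\|_\infty$. As $|\tilde v_k|\leq C$ in $D$, we get, for every $\tilde q\in[1,p_c)$,
\begin{equation}\label{unif}
\|U\|_{\tilde q,D\times(0,T)}+\|u\|_{\tilde q,D\times(0,T)}\leq C,
\end{equation}
independently of $f,\tau,\tau_0,k$. By interpolation, it is enough to make $U-u$ small in $L^1(D\times(0,T))$ when $f=f_j$.

Let $\eps\in(0,1/8)$. Choose $\delta\in(0,\min\{1,\ell'\})$, and then $\tau\in(0,t_*/2)$, so small that for large $j$ the integral of $|f_j|$ over
\[
\mathcal N=\big(\{|\Theta|\leq\delta\}\times(0,T)\big)\cup\big(D'\times(\tau/2,2\tau)\big)
\]
is at most $\eps$. This is possible because $\lambda$ does not charge $\partial\TT\times[0,T]$, and $|\lambda|(K\times(0,2\tau))\to0$ as $\tau\to0$ for compact $K$. We shall decrease $\tau$ once more in Lemma \ref{l1}. Replacing $f_j$ by $0$ on $\mathcal N$ changes $U$ and $u$ by at most $\eps$ in $L^\infty((0,T);L^1)$. So from now on $f$ is any bounded function such that
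\begin{equation}\label{class}
\|f\|_1\leq m,\qquad f=0\ \text{ on }\mathcal N .
\end{equation}
We write $f=f^1+f^2$, where $f^2=f\chi_{\{\Theta>\delta,\ t\geq2\tau\}}$, and set $U_1=u[D',\phi',f^1]$. Thus $U_1=U$ for $t\leq2\tau$. Finally we take $\tau_0<\tau/3$ and set $\tau_i=\tau+i\tau_0$ for $i=1,2,3$.

We shall prove that, for $\tau$ small, then $\tau_0$ small, then $k$ large, all independently of $f$ in (\ref{class}),
\begin{align}
\|U(t)-u(t)\|_{1,D}&\leq3\eps&&\text{for }0\leq t\leq\tau_3,\label{E1}\\
\|U_1(t)-u(t)\|_{1,D}&\leq(9|D|+4)\eps&&\text{for }\tau_3\leq t\leq T,\label{E2}\\
\|U(t)-U_1(t)\|_{1,D}&\leq(8|D|+1)\eps&&\text{for }0\leq t\leq T.\label{E3}
\end{align}
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

We begin with the initial layer, during which the carrier is created.

\begin{lemma}\label{l1}
Estimate (\ref{E1}) holds. Moreover there exists $M$, independent of $f$ and of large $k$, such that
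\begin{equation}\label{bdM}
\begin{aligned}
|u|&\leq M&&\text{on }(\overline D\cap\{\Theta\geq-\delta/2\})\times[0,T],\\
|U_1-v_k|&\leq M&&\text{on }(\overline{D'}\cap\{\Theta\geq-\delta/2\})\times[\tau_1,T].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $t\leq\tau$, both $U$ and $u$ have zero lateral values. By Lemma \ref{comp}(iii), the integrals of $|\nabla U|^{p-1}$ and $|\nabla u|^{p-1}$ over $\{t<\tau\}$ are at most $C\tau^{1-(p-1)/m_c}$. We now use Lemma \ref{comp}(i) with two cutoffs. For $\pm(U-u)$ in $D$, we take $\psi=1$ on $\{\Theta\leq-\delta/2\}$ and $\psi=0$ on $\{\Theta\geq-\delta/4\}$. For $\pm U$ and $\pm u$, we take $\psi=1$ on $\{|\Theta|\leq\delta/2\}$, supported in $\{|\Theta|\leq\delta\}$, where $f=0$. For $\tau$ small this gives
\[
\|U(t)-u(t)\|_{1,D}\leq C_\delta\,\tau^{1-(p-1)/m_c}\leq\eps\qquad\text{for }t\leq\tau .
\]

Now $\tau$ is fixed. By Lemma \ref{comp}(iv), $|U|,|u|\leq M_0$ for $3\tau/4\leq t\leq\tau$, with $M_0$ independent of $f$. By comparison, $|u|\leq M_0$ and $|U-\tilde v_k|\leq M_0$ for $\tau\leq t\leq2\tau$. Hence in $D\times(3\tau/4,2\tau)$ the functions $U$ and $u$ solve (\ref{hom}) and are bounded independently of $f,\tau_0,k$. By (F3), if $\tau_0$ is small, each of them varies by at most $\eps$ in $L^1(D)$ on $[\tau,\tau_3]$. This proves (\ref{E1}).

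The function $(|u|-\|\phi\|_\infty-1)^+$, extended by zero, is a subsolution of (\ref{hom}) in $\{|\Theta|<\delta\}\times(-1,T]$. For large $k$, the same is true of $(|U_1|-\|\phi\|_\infty-1)^+$ in $\{-\delta<\Theta<-\delta/4\}\times(-1,T]$. By (\ref{unif}) and (F2), we obtain the bound on $u$, and a bound on $U_1$ on $\{\Theta=-\delta/2\}$. In $(D'\cap\{\Theta>-\delta/2\})\times(\tau,T)$, both $U_1$ and $\tilde v_k$ solve (\ref{hom}). Their difference is uniformly bounded on the parabolic boundary, hence inside. We conclude by Proposition \ref{car}(v).
\end{proof}

Next we show that the carrier transports the boundary values across $\TT$.

\begin{lemma}\label{l2}
There exist $0<R_1<R_2$, independent of $f$ and $k$, such that the following holds for large $k$. On $(\overline{D'}\cap\{k\Theta\geq R_1\})\times[\tau_1,T]$ there exist a smooth supersolution $v_k+\Phi_+$ and a smooth subsolution $v_k+\Phi_-$ of (\ref{hom}), with
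\begin{equation}\label{sand}
\pm(v_k+\Phi_\pm-U_1)\geq0,\qquad\pm(v_k+\Phi_\pm-U_1)\geq1\ \text{ on }\{k\Theta=R_1\}.
\end{equation}
For $k\Theta\geq R_2$ and $t\geq\tau_2$,
\begin{equation}\label{trans}
|U_1-v_k-\zeta|\leq5\eps,\qquad|v_k+\Phi_\pm-U_1|\leq8\eps .
\end{equation}
Finally, $|\nabla\Phi_\pm|$ is bounded independently of $k$ on $\{\Theta\geq\delta/4\}$.
\end{lemma}

\begin{proof}
Let $a=(p-2)/2$ and $M_1=M+\|\phi\|_\infty+2$. Let $\chi_1(t)\geq0$ be smooth, with $\chi_1(\tau_1)=1$ and $\chi_1=0$ for $t\geq\tau_2$. Set
\[
\mathcal E=M_1e^{-a(s_k-R_1-1)},\qquad
\Phi_\pm=\zeta_k\pm\Big(3\eps-\frac{\eps s_k}{k(\ell+1)}+\mathcal E+M_1\chi_1(t)\Big).
\]
Below, $c$ and $C$ depend only on $N$, $p$ and the geometry, while $C'$ may depend on everything except $k$ and $f$. In the region considered, $R_1\leq s_k\leq k(\ell+1)$ and $\mathcal E\leq CM_1$. By Proposition \ref{car}(iii), (iv), for large $k$,
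\[
\pm\mathcal L_{v_k}\Phi_\pm\leq-c(\eps k+k^2\mathcal E),\qquad
|\nabla\Phi_\pm|+k^{-1}|D^2\Phi_\pm|\leq C'+Ck\mathcal E,\qquad|\partial_t\Phi_\pm|\leq C'.
\]
If $M_1e^{-R_1}$ is small and $k$ is large, then $|\nabla\Phi_\pm|\leq|\nabla v_k|/2$ by (\ref{c1}). We expand $\Delta_p(v_k+\Phi)=A'(\nabla v_k+\nabla\Phi):D^2(v_k+\Phi)$ for $\Phi=\Phi_\pm$. By (\ref{c1}),
\begin{align*}
\big||\nabla v_k|^{2-p}\Delta_p(v_k+\Phi)-\mathcal L_{v_k}\Phi\big|
&\leq C\frac{|\nabla\Phi|}{|\nabla v_k|}\big(|D^2\Phi|+k|\nabla\Phi|\big)\\
&\leq Ce^{-s_k}(C'+k\mathcal E)^2\leq C'+CM_1e^{-R_1}k^2\mathcal E .
\end{align*}
We fix $R_1$ so large that the last term is absorbed by $ck^2\mathcal E$. Then, for large $k$,
\[
\pm\big(\partial_t\Phi_\pm-\Delta_p(v_k+\Phi_\pm)\big)\geq|\nabla v_k|^{p-2}(c\eps k-C')-C'>0 .
\]

On $\partial D'$ we have $|U_1-v_k-\zeta_k|\leq2\eps$ for large $k$, by Proposition \ref{car}(iv), (v). On $\{k\Theta=R_1\}$ and on $\{t=\tau_1\}$ we have $\mathcal E+M_1\chi_1\geq M_1$, so $\pm(v_k+\Phi_\pm-U_1)\geq1$ there by (\ref{bdM}). Since $f^1=0$ in the region, comparison gives (\ref{sand}).

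Choose $R_2$ such that $\mathcal E\leq\eps$ for $k\Theta\geq R_2$. Then $|\Phi_\pm-\zeta_k|\leq4\eps$ there for $t\geq\tau_2$, and (\ref{trans}) follows. The last assertion holds because $k\mathcal E\to0$ uniformly on $\{\Theta\geq\delta/4\}$.
\end{proof}

We now cross the layer around $\partial\TT$ in which the carrier fades out.

\begin{lemma}\label{l3}
Estimate (\ref{E2}) holds.
\end{lemma}

\begin{proof}
By Proposition \ref{car}(i), fix $R_3>0$ such that $|v_k|\leq\eps$ on $\{k\Theta\leq-R_3\}$. We claim that for large $k$, uniformly in $f$,
\begin{equation}\label{lay}
|U_1-v_k-\phi|\leq7\eps\qquad\text{on }(\overline{D'}\cap\{k\Theta=-R_3\})\times[\tau_3,T].
\end{equation}
Otherwise, along a sequence $k\to\infty$, there are data $f$ and points $(x_k',t_k)$ of this set where, say, $U_1-v_k-\phi>7\eps$. The other sign is symmetric, since $-V$ is a translate of $V$. Set
\[
c_k=\phi(x_k',t_k)+6\eps,\qquad W_k=\max\{U_1-c_k,v_k\}\ \text{ in }\overline{D'},\qquad W_k=v_k\ \text{ outside }\overline{D'}.
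\]
Consider a small neighbourhood of $(x_k',t_k)$, of size independent of $k$. In it, $U_1-c_k<v_k$ on $\partial D'$, by the choice of $\phi'$, and on $\{k\Theta\geq R_2\}$, by (\ref{trans}). So there $W_k$ is a subsolution of (\ref{hom}), equal to $v_k$ on $\{k\Theta\geq R_2\}$. By (\ref{bdM}), $W_k\leq v_k+M_1$.

Rescale by (\ref{resc}) around a point $x_k\in\partial\TT$ at distance $O(1/k)$ from $x_k'$, and use $(k/\rho(x_k))^p(t-t_k)$ as the new time. This preserves (\ref{hom}). Along a subsequence, $v_k\to\gamma V$ locally uniformly, and $x_k'$ stays in a compact subset of $\{y_1\leq0\}$. We apply Lemma \ref{half} to $W_k-\eps/4$, with $R=R_2+1$ and $\eta=\eps/4$. For large $k$ it gives $W_k-v_k<\eps$ at $(x_k',t_k)$, a contradiction. This proves (\ref{lay}).

Every point of $\overline D\cap\{k\Theta=-R_3\}$ is within $O(1/k)$ of $\partial D$. By (\ref{bdM}) and the usual exterior ball barriers, $|u-\phi|\leq\eps$ there for large $k$, uniformly in $f$. Also $|\phi'-\phi|\leq\eps$ where $k\Theta\leq-R_3$. Hence $|U_1-u|\leq9\eps$ on the lateral boundary of $(D\cap\{k\Theta<-R_3\})\times(\tau_3,T)$. In this cylinder $U_1$ and $u$ solve the same equation. By Lemma \ref{comp}(i) and (\ref{E1}),
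\[
\int_{D\cap\{k\Theta<-R_3\}}\big(|U_1(t)-u(t)|-9\eps\big)^+\leq3\eps\qquad\text{for }t\geq\tau_3 .
\]
The rest of $D$ has measure $O(1/k)$, and $U_1$, $u$ are uniformly bounded on it.
\end{proof}

It remains to show that the part of the measure lying in $\TT$ is not felt in $D$.

\begin{lemma}\label{l4}
Estimate (\ref{E3}) holds.
\end{lemma}

\begin{proof}
We work in $D'\times(2\tau,T)$. Constants are independent of $k$ and $f$. Define
\[
\overline U=U_1+8\eps\ \text{ where }k\Theta\leq R_1,\qquad
\overline U=\min\{U_1+8\eps,\,v_k+\Phi_+\}\ \text{ where }k\Theta\geq R_1 .
\]
Since $8\eps<1$, Lemma \ref{l2} shows that $\overline U$ is a supersolution with right-hand side $f^1$, that $\overline U\geq U_1$, and that $\overline U=v_k+\Phi_+$ on $\{k\Theta\geq R_2\}$. So $w=(U-\overline U)^+$ vanishes on the parabolic boundary. We extend it by zero outside $D'$, and define $J$ as in Lemma \ref{comp}. It suffices to prove that
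\begin{equation}\label{goal}
\sup_t\|w(t)\|_{1,D}\to0\qquad\text{as }k\to\infty,
\end{equation}
uniformly in $f$. The lower bound on $U-U_1$ is obtained in the same way with $\Phi_-$.\medskip

Step 1. Gradient estimates. Set $s_*=k\delta/2$, $\Lambda=ke^{s_*}$ and $\mathcal H=\{k\Theta>s_*-1\}$, which contains $\{s_k>s_*\}$. In $\mathcal H\cap D'$ we have $|\nabla\overline U|\geq c\Lambda$. By (\ref{mono}) and Lemma \ref{comp}(ii),
\[
\int_{2\tau}^T\!\!\int_{\mathcal H}|\nabla T_h(w)|^2\leq Ch\Lambda^{2-p},\qquad\|w(t)\|_1\leq m .
\]
The sets $\mathcal H$ are open solid tori, smooth uniformly in $k$, and $w$ vanishes on a fixed neighbourhood of the core. So the Poincar\'e and Gagliardo--Nirenberg inequalities hold for $T_h(w)$ in $\mathcal H$ with uniform constants. They bound the integrals of $T_h(w)^2$ and $T_h(w)^{2(N+1)/N}$ over $\mathcal H\times(2\tau,T)$ by $Ch\Lambda^{2-p}$. Hence, in this cylinder,
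\[
\meas\{|\nabla w|>l\}\leq C\Lambda^{2-p}\Big(\frac h{l^2}+\min\big\{h^{-1},h^{-\frac{N+2}N}\big\}\Big)\qquad\text{for all }h,l>0 .
\]
We take $h=l$ for $l\leq1$, and $h=l^{N/(N+1)}$ for $l\geq1$. Integrating in $l$, we get
\begin{equation}\label{grad}
\int_{2\tau}^T\!\!\int_{\mathcal H}|\nabla w|^\sigma\leq C_\sigma\Lambda^{2-p}\qquad\text{for }1<\sigma<\frac{N+2}{N+1}.
\end{equation}
By Lemma \ref{comp}(iii), $\nabla w$ is also bounded in $L^\sigma$ for some $\sigma>p-1$. So H\"older's inequality gives, for some $\alpha_0>0$,
\begin{equation}\label{grad2}
\int_{2\tau}^T\!\!\int_{\mathcal H}|\nabla w|\leq C\Lambda^{2-p+\frac12},\qquad
\int_{2\tau}^T\!\!\int_{\mathcal H}|\nabla w|^{p-1}\leq C\Lambda^{-\alpha_0}.
\end{equation}

Step 2. A weighted $L^1$ estimate. Fix $0<\alpha<\min\{p-2,\frac1{N+1}\}$, and set
\[
a=p-2-\alpha,\qquad\psi=\min\{1,e^{-a(s_k-s_*)}\}.
\]
Then $\psi=1$ on $\{\Theta\leq\delta/4\}$, in particular on $D$. On the support of $f^2$ we have $\psi\leq e^{-ak\delta/2}$. By (\ref{c2}), $\psi$ is the minimum of two supersolutions of $\mathcal L_{v_k}$ in $E$. Hence $\int A'(\nabla v_k)\nabla\psi\cdot\nabla w\geq0$ for a.e. $t$, and Lemma \ref{comp}(i) gives
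\begin{equation}\label{wl1}
\|w(t)\|_{1,D}\leq me^{-ak\delta/2}+Ck\int_{2\tau}^T\!\!\int_{D'\cap\{s_k>s_*\}}\psi\,|J-A'(\nabla v_k)\nabla w| .
\end{equation}
On $\{s_k>s_*\}$ we have $J=A(\nabla v_k+\nabla\Phi_++\nabla w)-A(\nabla v_k+\nabla\Phi_+)$, with $|\nabla\Phi_+|\leq C$. Distinguishing the cases $|\nabla w|\leq|\nabla v_k|/4$ and $|\nabla w|>|\nabla v_k|/4$, we find
\[
|J-A'(\nabla v_k)\nabla w|\leq C\big(|\nabla v_k|^{p-3}|\nabla w|+|\nabla v_k|^a|\nabla w|^{1+\alpha}+|\nabla w|^{p-1}\big).
\]
On the same set, (\ref{c1}) gives $\psi|\nabla v_k|^a\leq C\Lambda^a$ and $\psi|\nabla v_k|^{p-3}\leq C\Lambda^{p-3}$. By (\ref{grad}) and (\ref{grad2}), the last term of (\ref{wl1}) is at most $Ck(\Lambda^{-1/2}+\Lambda^{-\alpha}+\Lambda^{-\alpha_0})$. It tends to $0$, since $\Lambda$ grows exponentially in $k$. This proves (\ref{goal}), and completes the proof of Theorem \ref{ext}.
\end{proof}

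\section{Construction of global solutions}\label{s5}

A compact set $K\subset\Omega$ is called \textit{full} if no component of $\Omega\setminus K$ is relatively compact in $\Omega$. Recall that adding such components to any compact set gives a full compact set, its \textit{hull}. We first show that $\Omega$ can be exhausted by steps of the type allowed in Theorem \ref{ext}.

\begin{lemma}\label{geo}
Let $K\subset\Omega$ be a full compact set, and let $\omega\subset\Omega$ be an open neighbourhood of $K$. There exist admissible sets $D_i\Subset\Omega$ and solid tori $\TT_i\subset\Omega$, $i\geq1$, such that
\[
K\subset D_1\Subset\omega,\qquad D_i=D_{i+1}\setminus\TT_i,\qquad\bigcup_iD_i=\Omega,
\]
the core of $\TT_i$ does not meet $\overline{D_{i+1}}$, and $|\lambda|(\partial\TT_i\times[0,\infty))=0$.
\end{lemma}

\begin{proof}
Take full compact sets $K_n$ exhausting $\Omega$, with $K_0=K$ and $K_n\subset\operatorname{int}K_{n+1}$. Take an open set $\omega'$ with $K\subset\omega'\Subset\omega$. Set $E_0=K_2\setminus\omega'$, and $E_n=K_{n+2}\setminus\operatorname{int}K_{n+1}$ for $n\geq1$.

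Let $x\in E_n$. Since $K_n$ is full, a path in $\Omega\setminus K_n$ joins $x$ to a point outside $K_{n+2}$. So there exist points $x=x_0,x_1,\dots,x_l$, with $x_i\neq x_{i-1}$ and $x_l\notin K_{n+2}$, such that the closed balls $\overline B(x_i,2|x_i-x_{i-1}|)$ lie in $\Omega\setminus K_n$. By (\ref{tor}), the $i$-th ball contains a solid torus with center $x_i$, with $x_{i-1}$ in its interior, and with a core as small as we wish. We choose these tori for $i=l,l-1,\dots,1$. The core of the $l$-th is taken in $\Omega\setminus K_{n+2}$, and for $i<l$ the core of the $i$-th is taken in the interior of the $(i+1)$-th. Once a core is chosen, the parameter $R$ may still vary in an interval, and different values give disjoint boundaries. So we can arrange that $\lambda$ does not charge the boundary.

Finitely many such chains cover $E_n$ by the interiors of their tori. We list the chains for $n=0$, then those for $n=1$, and so on, each in the order $i=1,\dots,l$. This gives a sequence $\{\TT_i\}$, which avoids $K$ and is locally finite in $\Omega$. Since $\Omega\setminus K_{n+2}\subset\bigcup_{n'>n}E_{n'}$, each core is covered by the interiors of later tori. Set $D_i=\Omega\setminus\bigcup_{j\geq i}\TT_j$. Then $D_1\subset\omega'$, and $D_i\subset K_{n+2}$ if $\TT_i$ belongs to stage $n$. The boundary of $D_i$ lies in finitely many of the tori $\TT_j$, $j\geq i$, so $D_i$ is admissible.
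\end{proof}

\begin{proposition}\label{glob}
Let $D_1$ be given by Lemma \ref{geo}, let $\phi_1$ be a boundary datum for $D_1$ on $[0,T]$, and let $\eps>0$. There exists a solution $u$ of (\ref{pb}) such that
\[
\liminf_{j\to\infty}\big\|u-u[D_1,\phi_1,f_j]\big\|_{p-1,D_1\times(0,T)}\leq\eps .
\]
\end{proposition}

\begin{proof}
Let $Q_i=D_i\times(0,iT)$. Let $q_i\in[p-1,p_c)$ increase to $p_c$, and let $\eps_1=\eps/(1+|Q_1|)$. By induction, Theorem \ref{ext} gives boundary data $\phi_i$ for $D_i$ on $[0,iT]$ such that the functions $u_{i,j}=u[D_i,\phi_i,f_j]$ satisfy
\begin{equation}\label{tele}
\|u_{i+1,j}-u_{i,j}\|_{q_i,Q_i}<2^{-i}\eps_1\qquad\text{for all large }j .
\end{equation}
At each step the new datum is extended from $[0,iT]$ to $[0,(i+1)T]$ as a constant in time.

Choose $j_n\to\infty$ such that (\ref{tele}) holds for $j=j_n$ and all $i<n$, and set $u_n=u_{n,j_n}$. By H\"older's inequality, for $n>i$ and $1\leq q\leq q_i$,
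\[
\|u_n-u_{i,j_n}\|_{q,Q_i}\leq(1+|Q_i|)\,\eps_1 .
\]
For fixed $i$, the sequence $\{u_{i,j}\}_j$ is bounded in $L^{q_i}(Q_i)$, as in (\ref{unif}). So $\{u_n\}$ satisfies the assumptions of Proposition \ref{cpt}, and a subsequence converges to a solution $u$ of (\ref{pb}). The case $i=1$, $q=p-1$ of the last estimate gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
We take for $K$ a point of $\Omega$, and $T=1$. Proposition \ref{glob} gives existence. Next consider the travelling waves
\[
W_c=\big(c\,a^{1-p}\big)^{\frac1{p-2}}\big((ct-x_1-L)^+\big)^a,\qquad a=\frac{p-1}{p-2},\quad c>0,
\]
where $L$ is such that $x_1+L>0$ on $\overline{D_1}$. They solve (\ref{hom}), vanish on $\overline{D_1}\times\{0\}$, and their norms in $L^1(D_1\times(0,1))$ tend to infinity with $c$. By Lemma \ref{comp}(ii), $u[D_1,W_c,f_j]-W_c$ is bounded in this space, independently of $c$ and $j$. Taking $\phi_1=W_c$ in Proposition \ref{glob}, we see that the set of solutions of (\ref{pb}) is unbounded in $L^1(D_1\times(0,1))$, hence infinite.

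If $\mu=0$, these solutions are continuous weak solutions in $Q$, by Proposition \ref{cpt}. The vague convergence of $u(t)$ to $u_0$ follows from (\ref{dist}) and the local bound in $L^\infty((0,1);L^1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runge}]
(i)$\Rightarrow$(ii). Let $u$ solve (\ref{hom}) in $\omega\times(0,T)$, and let $K\times[t_1,t_2]$ be a compact subset of this cylinder. If $O$ is a relatively compact component of $\Omega\setminus K$, then $O\setminus\omega$ is compact and relatively open in $\Omega\setminus\omega$, hence empty by (i). So the hull of $K$ lies in $\omega$, and we may assume that $K$ is full. Let $D_1$ be given by Lemma \ref{geo}. The same tori serve for every absolutely continuous $\lambda$.

Fix $t_3\in(t_2,T)$, $\tau\in(0,t_3-t_2)$ and $\eps>0$. Take $g\in C_c^\infty(\omega)$ with $|g-u(\cdot,\tau)|\leq\eps$ on $\overline{D_1}$. Set $w=(t/\tau)g$, and let $\lambda$ be the bounded function $(w_t-\Delta_pw)\chi_{\{0<t<\tau\}}$. Define
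\[
\phi_1=w\ \text{ for }t\leq\tau,\qquad\phi_1=u+g-u(\cdot,\tau)\ \text{ for }\tau\leq t\leq t_3 .
\]
Then $u[D_1,\phi_1,\lambda]$ equals $w$ for $t\leq\tau$, and is within $\eps$ of $u$ afterwards, by comparison. Since $f_j\to\lambda$ in $L^1$, Lemma \ref{comp} shows that $u[D_1,\phi_1,f_j]\to u[D_1,\phi_1,\lambda]$ in $L^{p-1}$.

Propositions \ref{glob} and \ref{cpt} thus give continuous weak solutions $U_\eps$ of (\ref{hom}) in $\Omega\times(\tau,\infty)$, which tend to $u$ in $L^{p-1}(D_1\times(\tau,t_3))$ as $\eps\to0$. By (F2) and (F3) the convergence is locally uniform. The functions $U_\eps(x,t+\tau)$ are solutions in $\Omega\times(0,\infty)$, and converge to $u(x,t+\tau)$ uniformly on $K\times[t_1,t_2]$. Letting $\tau\to0$ gives (ii).\medskip

(ii)$\Rightarrow$(i). Suppose that $\Omega\setminus\omega$ has a compact component. Being locally compact, it then has a nonempty compact, relatively open subset $S$. Take an open set $O$ with $S\subset O\Subset\Omega$ and $\overline O\setminus S\subset\omega$. Take $\xi\in C_c^\infty(O)$ equal to $1$ near $S$, and $t_0>0$ with $3t_0<T$.

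Let $x_0\in S$, and let $\Gamma$ be a radial solution of $-\Delta_p\Gamma=\delta_{x_0}$. For $c\geq1$, the function $c\Gamma$ solves (\ref{hom}) in $\omega\times(0,T)$. Let $U_n\to c\Gamma$ as in (ii). By (F3) the gradients converge on the support of $\nabla\xi$, so
\[
\int_O\big(U_n(2t_0)-U_n(3t_0)\big)\xi=\int_{2t_0}^{3t_0}\!\!\int_OA(\nabla U_n)\cdot\nabla\xi\longrightarrow c^{p-1}t_0 .
\]
For large $n$ we have $|U_n|\leq Cc$ on $\partial O\times[t_0,3t_0]$, with $C$ independent of $c$. By Lemma \ref{comp}(iv), a bound of the same form holds on $O\times[2t_0,3t_0]$. Hence $c^{p-1}t_0\leq Cc$, which is false for large $c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{Critical points of solutions to the $p$-Laplace equation in dimension two}, Boll. Un. Mat. Ital. A (7) 1 (1987), 239--246.

\bibitem{BN} M.-F. Bidaut-V\'eron and Q.-H. Nguyen, \emph{Stability properties for quasilinear parabolic equations with measure data}, arXiv:1409.1518.

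\bibitem{BDGO} L. Boccardo, A. Dall'Aglio, T. Gallou\"et and L. Orsina, \emph{Nonlinear parabolic equations with measure data}, J. Funct. Anal. 147 (1997), 237--258.

\bibitem{BoGa} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{CDNW} T. Cazenave, F. Dickstein, I. Naumkin and F. B. Weissler, \emph{Sign-changing self-similar solutions of the nonlinear heat equation with positive initial value}, arXiv:1706.01403.

\bibitem{Co} J.-M. Coron, \emph{Control and Nonlinearity}, Amer. Math. Soc., 2007.

\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina and A. Prignet, \emph{Renormalized solutions of elliptic equations with general measure data}, Ann. Scuola Norm. Sup. Pisa 28 (1999), 741--808.

\bibitem{DKM} C. De Filippis, T. Kuusi and G. Mingione, \emph{SOLA are unique}, arXiv:2612.27173.

\bibitem{Di} R. Diaz, \emph{A Runge theorem for solutions of the heat equation}, Proc. Amer. Math. Soc. 80 (1980), 643--646.

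\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{DH1} E. DiBenedetto and M. A. Herrero, \emph{On the Cauchy problem and initial traces for a degenerate parabolic equation}, Trans. Amer. Math. Soc. 314 (1989), 187--224.

\bibitem{DH2} E. DiBenedetto and M. A. Herrero, \emph{Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$}, Arch. Rational Mech. Anal. 111 (1990), 225--290.

\bibitem{DrPoPr} J. Droniou, A. Porretta and A. Prignet, \emph{Parabolic capacity and soft measures for nonlinear equations}, Potential Anal. 19 (2003), 99--161.

\bibitem{EGP} A. Enciso, M. \'A. Garc\'ia-Ferrero and D. Peralta-Salas, \emph{Approximation theorems for parabolic equations and movement of local hot spots}, Duke Math. J. 168 (2019), 897--939.

\bibitem{Ha} T. Hara, \emph{Uniqueness of renormalized solutions to the $p$-Laplace equation with measure data}, arXiv:2612.27972.

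\bibitem{Jo} B. F. Jones, Jr., \emph{An approximation theorem of Runge type for the heat equation}, Proc. Amer. Math. Soc. 52 (1975), 289--292.

\bibitem{KuPa} T. Kuusi and M. Parviainen, \emph{Existence for a degenerate Cauchy problem}, Manuscripta Math. 128 (2009), 213--249.

\bibitem{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1955--56), 271--355.

\bibitem{Pe} F. Petitta, \emph{Renormalized solutions of nonlinear parabolic equations with general measure data}, Ann. Mat. Pura Appl. 187 (2008), 563--604.

\bibitem{Ru} \emph{Runge approximation for the $p$-Laplace equation}, preprint (2026), arXiv:2612.35857.

\bibitem{SaZh} M. Salo and X. Zhong, \emph{An inverse problem for the $p$-Laplacian: boundary determination}, SIAM J. Math. Anal. 44 (2012), 2474--2495.

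\bibitem{Si} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Ty} A. Tychonoff, \emph{Th\'eor\`emes d'unicit\'e pour l'\'equation de la chaleur}, Mat. Sb. 42 (1935), 199--216.

\bibitem{Wo} T. H. Wolff, \emph{Gap series constructions for the $p$-Laplacian}, J. Anal. Math. 102 (2007), 371--394.

\end{thebibliography}

\end{document}
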